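\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\CR}{\operatorname{cr}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[The $L^p$-diameter and the cross-ratio]{A cross-ratio proof that the $L^p$-diameter of $\Diff_0(S,\area)$ is infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using one winding number, we show that on every compact surface the iterates of an area preserving twist in a small disc have unbounded $L^p$-norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $(S,g)$ be a compact Riemannian surface, and let $\Diff_0(S,\area)$ be the identity component of its group of area preserving diffeomorphisms.

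Shnirelman \cite{shn85,shn94} proved that the analogous group of the three-dimensional ball has finite $L^2$-diameter, and conjectured that the diameter is infinite in dimension two. Eliashberg and Ratiu \cite{er} confirmed this, for all the $L^p$-norms, on orientable surfaces other than the torus and the sphere. The sphere was settled by Brandenbursky and Shelukhin \cite{bs}, whose paper also contains an argument for the torus. On the sphere they bound the average word length of the braids traced by an isotopy, and conclude with quasimorphisms.

Marcinkowski \cite{mar} then found a short proof covering all compact surfaces. It puts a complete $C^0$-Riemannian metric on a configuration space of $S$, uses the fact that the pure braid group of $S$ is infinite modulo its center, and realizes generators of the braid group by area preserving isotopies. Much finer results on the large scale geometry of the group, in the orientable case, are in \cite{bms}.

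This note gives a simpler proof of the theorem of \cite{mar}.

\begin{theorem*}
For every compact Riemannian surface $(S,g)$, orientable or not and possibly with boundary, and for every $p\geq 1$, the group $\Diff_0(S,\area)$ has infinite $L^p$-diameter. In fact, there are $f\in\Diff_0(S,\area)$ and $c>0$ such that the $L^p$-norm of $f^k$ is at least $ck$ for all $k\geq 1$.
\end{theorem*}

We lift the trajectories of four points to a covering surface contained in the Riemann sphere, and count the turns of their cross-ratio around $0$. The count changes sign when two of the points are exchanged, which forces it to be independent of the isotopy (Lemma \ref{l:independent}). On average it is bounded by the $L^1$-norm (Lemma \ref{l:lipschitz}). For a $k$-fold twist it equals $k$ on a fixed open set. No braid group, quasimorphism or complete metric on a configuration space is needed, and all surfaces are treated together. The one non-elementary input is the classical fact that closed surfaces carry metrics of constant curvature.

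Several ingredients come from earlier work. Bounding length from below by relative rotation numbers was proposed in \cite{shn94}, and carried out for the disc by Gambaudo and Lagrange \cite{gl}. The logarithmic differential of the cross-ratio was brought to this problem in \cite{bs}, which is the closest work to ours. For the sphere, Lemma \ref{l:lipschitz} is essentially the analytic estimate of that paper. Like \cite[Section 5]{mar}, it rests on the local integrability of $1/|w|$ in the plane. For four fixed points of a map of the sphere, our count is, up to sign, the rotation number described by Franks \cite{franks}. Linking numbers in the universal cover are also a standard tool of surface dynamics (see e.g.\ \cite{wang}). What we add is that the lifted cross-ratio works on every surface, and that its change of sign replaces all the braid theory.

\section{The $L^p$-norm}

In this note an \emph{isotopy} is a smooth family $f_t$, $t\in[0,1]$, of area preserving diffeomorphisms of $S$ with $f_0=\mathrm{Id}$. Its $L^p$-length is
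$$
l_p(\{f_t\})=\int_0^1\Big(\int_S|\dot f_t(x)|_g^p\,dx\Big)^{1/p}dt,
$$
where $dx$ is the area measure of $g$. The $L^p$-norm $l_p(f)$ of $f\in\Diff_0(S,\area)$ is the infimum of the lengths of isotopies with $f_1=f$, and the $L^p$-diameter is $\sup_f l_p(f)$.

H\"older's inequality gives $l_1(f)\leq\area(S)^{1-1/p}\,l_p(f)$, so it suffices to treat $p=1$. Isotopies preserve each component of $S$, so we may also take $S$ to be connected.

\section{The winding of the cross-ratio}

Let $X$ stand for the Riemann sphere, the plane $\CC$ or the open unit disc, with the metric
$$
|v|_X=\frac{|v|}{1+\kappa|w|^2},\qquad v\in T_wX,
$$
where $\kappa=1,0,-1$ respectively. In each case the orientation preserving isometries are M\"obius maps, and they act transitively. Every closed connected surface, orientable or not, is diffeomorphic to $X/\Gamma$ for one such $X$ and a discrete group $\Gamma$ of isometries acting freely (see \cite[\S1]{scott}). Applying this to $S$, or to its double if $\partial S\neq\emptyset$, we regard $S$ as a subsurface of $X/\Gamma$.

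Let $q\colon X\to X/\Gamma$ be the covering map. Let $\mu$ be the area measure of $q^*g$ on $q^{-1}(S)$, extended by zero to $X$. Any two Riemannian metrics on the compact surface $S$ are comparable, so there is a constant $K$ such that
\begin{equation}\label{e:compare}
\mu\leq K\area_X\qquad\text{and}\qquad |v|_X\leq K|dq(v)|_g
\end{equation}
for all tangent vectors $v$ at points of $q^{-1}(S)$.

After conjugating $\Gamma$, we may fix a disc $B=\{|w|<4\epsilon\}\subset X$ which $q$ embeds in the interior of $S$. Every isotopy $f_t$ has a unique \emph{lift}: a smooth family of maps $F_t\colon B\to X$ such that $F_0$ is the inclusion and $q\circ F_t=f_t\circ q|_B$. Since $f_t\circ q|_B$ is an embedding taking $\mu$ to the area, each $F_t$ is an embedding which preserves $\mu$. By continuity in $t$ it also preserves orientation.

For $Y\subset X$, write $C_4(Y)$ for the space of ordered quadruples $z=(z_1,z_2,z_3,z_4)$ of distinct points of $Y$. Maps act on quadruples coordinatewise. The cross-ratio
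$$
\CR(z)=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)},
$$
extended as usual when some $z_j=\infty$, is a holomorphic function $C_4(X)\to\CC\setminus\{0\}$. We use three of its familiar properties:
\begin{enumerate}
\item[(a)] it is invariant under M\"obius maps;
\item[(b)] exchanging $z_1$ and $z_2$ turns $\CR$ into $1/\CR$;
\item[(c)] it is invariant under the permutations $(12)(34)$, $(13)(24)$ and $(14)(23)$.
\end{enumerate}

Given an isotopy $f_t$ with lift $F_t$, define a continuous function $W\colon C_4(B)\to\CC$ by
$$
W(z)=\int_0^1\frac{d}{dt}\log\CR(F_t(z))\,dt.
$$
The integrand does not depend on the branch of the logarithm, and
\begin{equation}\label{e:exp}
e^{W(z)}=\frac{\CR(F_1(z))}{\CR(z)}.
\end{equation}
If $F_1(z)=z$, then $W(z)$ is $2\pi i$ times the winding number of the loop $\CR(F_t(z))$ around $0$.

\begin{lemma}\label{l:independent}
The function $W$ depends only on the diffeomorphism $f_1$.
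\end{lemma}

\begin{proof}
Take a second isotopy ending at $f_1$, with lift $F'_t$ and function $W'$. Both $F_1$ and $F'_1$ cover $f_1\circ q|_B$, and $B$ is connected, so $F'_1=T\circ F_1$ for some $T\in\Gamma$. As $F_1$ and $F'_1$ preserve orientation, so does $T$, which is therefore a M\"obius map. By (a) and \eqref{e:exp}, the continuous function $W-W'$ takes values in $2\pi i\mathbb{Z}$.

The space $C_4(B)$ is connected, being the complement in the convex open set $B^4$ of finitely many subspaces of real codimension two. Hence $W-W'$ is constant. By (b) it changes sign when $z_1$ and $z_2$ are exchanged, so it is zero.
\end{proof}

From now on we write $W_f$ for this function, where $f=f_1$.

\section{A Lipschitz estimate}

We equip $B^4$ with the product measure $\mu^4$, for which $C_4(B)$ has full measure.

\begin{lemma}\label{l:lipschitz}
There is a constant $C>0$ such that every $f\in\Diff_0(S,\area)$ satisfies
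$$
\int_{B^4}|W_f|\,d\mu^4\leq C\,l_1(f).
$$
\end{lemma}

\begin{proof}
Let $f_t$ be any isotopy ending at $f$, with lift $F_t$. By the chain rule,
$$
\frac{d}{dt}\log\CR(F_t(z))=a_1(t,z)+\dots+a_4(t,z),
$$
where $a_j(t,z)$ is the differential of $\log\CR$ in the $j$-th variable, applied to $\dot F_t(z_j)$. By (c), the four functions $|a_j(t,\cdot)|$ have the same integral over $B^4$. Thus it is enough to estimate $a_1$.

Fix $t$ and $z_1$. Choose an orientation preserving isometry $T$ of $X$ sending $F_t(z_1)$ to $0$, and put $w_j=T(F_t(z_j))$. By (a), we may compute $a_1$ after applying $T$. Since $w_1=0$, we have
$$
\frac{\partial\log\CR}{\partial w_1}=\frac{1}{w_1-w_3}-\frac{1}{w_1-w_4}=\frac1{w_4}-\frac1{w_3},
$$
with $1/\infty=0$. At the origin the metric of $X$ agrees with the Euclidean one, so
\begin{equation}\label{e:pointwise}
|a_1(t,z)|\leq|\dot F_t(z_1)|_X\Big(\frac1{|w_3|}+\frac1{|w_4|}\Big).
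\end{equation}

Let $\nu$ be the push-forward of $\mu|_B$ by $T\circ F_t$. Its total mass is $\mu(B)$. The embedding $F_t$ preserves $\mu$ and $T$ preserves $\area_X$, so \eqref{e:compare} gives $\nu\leq K\area_X$. On the disc $\{|w|<\frac12\}$, the measure $\area_X$ is at most twice the Lebesgue measure. Using polar coordinates in this disc, and $1/|w|\leq2$ outside it, we get for $j=3,4$
$$
\int_B\frac{d\mu(z_j)}{|w_j|}=\int_X\frac{d\nu(w)}{|w|}\leq 2\pi K+2\mu(B)=:A.
$$
Integrating \eqref{e:pointwise} over $z_2,z_3,z_4$ therefore gives
$$
\int_{B^3}|a_1(t,z)|\,d\mu^3\leq 2A\mu(B)^2\,|\dot F_t(z_1)|_X\leq 2AK\mu(B)^2\,|\dot f_t(q(z_1))|_g,
$$
where the last step is \eqref{e:compare}. The constant does not depend on $t$, $z_1$ or the isotopy. We integrate over $z_1$ and $t$, and add the four terms. Since $q$ is injective on $B$, the result is
$$
\int_{B^4}|W_f|\,d\mu^4\leq 8AK\mu(B)^2\,l_1(\{f_t\}).
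$$
By Lemma \ref{l:independent} the left side is the same for all isotopies ending at $f$, so we may take the infimum over them.
\end{proof}

\section{Proof of the theorem}

\begin{theorem*}
For every compact Riemannian surface $(S,g)$ and every $p\geq1$ there are $f\in\Diff_0(S,\area)$ and $c>0$ with $l_p(f^k)\geq ck$ for all $k\geq1$. In particular, $\Diff_0(S,\area)$ has infinite $L^p$-diameter.
\end{theorem*}

\begin{proof}
Recall that we may take $p=1$. In polar coordinates on $B\setminus\{0\}$ write $\mu=\rho(r,\theta)\,dr\,d\theta$, with $\rho$ smooth and positive, and let $m(r)=\int_0^{2\pi}\rho(r,\theta)\,d\theta$. Choose a smooth function $\chi$ with compact support in $(0,3\epsilon)$ and equal to $1$ on $[\epsilon,2\epsilon]$. Let $F_t$ be the flow on $B$ of the vector field
$$
V=\chi(r)\,\frac{m(r)}{\rho(r,\theta)}\,\frac{\partial}{\partial\theta}.
$$
It preserves $\mu$, because the divergence of $V$ is $\rho^{-1}\partial_\theta(\chi m)=0$. For $r\in[\epsilon,2\epsilon]$, a point goes once around the circle of radius $r$ in time $\int_0^{2\pi}(\rho/m)\,d\theta=1$. Points with $r\geq3\epsilon$ do not move.

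Transport this flow to $S$ by $q$ and extend it by the identity. We obtain an area preserving flow $f_t$, and we set $f=f_1$. Then $f_{kt}$, $t\in[0,1]$, is an isotopy ending at $f^k$, and its lift is $F_{kt}$.

Consider the non-empty open set
$$
U=\{z\in B^4 : \epsilon<|z_1|<|z_3|<2\epsilon,\ \ 3\epsilon<|z_2|<|z_4|\}\subset C_4(B).
$$
For $z\in U$ put $\gamma_j(t)=F_{kt}(z_j)$. The loops $\gamma_1,\gamma_3$ go $k$ times around their circles, while $\gamma_2,\gamma_4$ are constant. If two loops in $\CC$ satisfy $|\alpha(t)|<|\beta(t)|$ for all $t$, then $\pm(\beta-\alpha)$ has the same winding number around $0$ as $\beta$, by the homotopy $\beta-s\alpha$, $s\in[0,1]$. Hence $\gamma_1-\gamma_3$ has winding number $k$. The other three factors of the cross-ratio, $\gamma_2-\gamma_4$, $\gamma_1-\gamma_4$ and $\gamma_2-\gamma_3$, have winding number $0$.

Thus $W_{f^k}=2\pi ik$ on $U$, and Lemma \ref{l:lipschitz} gives
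$$
2\pi k\,\mu^4(U)\leq C\,l_1(f^k).
$$
Since $\mu^4(U)>0$ and neither $U$ nor $C$ depends on $k$, the theorem follows.
\end{proof}

\end{document}
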